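\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{question}[subsection]{Question}

\newcommand{\para}{\medskip\noindent\refstepcounter{equation}\textbf{(\theequation)}\ }
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mG}{\mathfrak{G}}
\newcommand{\mH}{\mathfrak{H}}
\newcommand{\mU}{\mathfrak{U}}
\newcommand{\mV}{\mathfrak{V}}
\newcommand{\mW}{\mathfrak{W}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\mY}{\mathfrak{Y}}
\newcommand{\mZ}{\mathfrak{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Ad}{\mathrm{Ad}}
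\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spf}{\mathrm{Spf}\,}

\begin{document}

\title{Formal N\'eron models of unbounded rigid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth rigid analytic groups over a complete
discretely valued field have a formal N\'eron model. Bosch and
Schl\"oter treated the groups whose unramified points are bounded. We
show that, in general, a N\'eron model exists if and only if the
analytic discs through the identity have bounded derivatives. In
characteristic zero, we deduce that the additive group is the only
obstruction, as for commutative algebraic groups. In every positive
characteristic this is false: we construct a two-dimensional
commutative group that has no N\'eron model and receives no
non-constant morphism from the affine line.
\end{abstract}

\maketitle

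\section{Introduction}

\subsection{Motivation and background}
Let $K$ be a complete discretely valued field with valuation ring $R$.
A N\'eron model of a smooth $K$-group $G$ is a smooth model to which
every morphism from the generic fiber of a smooth $R$-scheme to $G$
extends uniquely. Such models were first constructed for abelian
varieties \cite{neron}. For commutative algebraic groups, the existence
problem has a complete answer: a N\'eron model locally of finite type
exists if and only if $G$ has no subgroup isomorphic to $\Ga$
\cite[10.2.2]{BLR}.

Bosch and Schl\"oter carried the notion over to rigid geometry
\cite{BS}. They proved that a smooth rigid $K$-group has a
\emph{quasi-compact} formal N\'eron model precisely when its unramified
points are bounded. Their theory underlies the work of Bosch and Xarles
on component groups \cite{BX}, and Kappen developed a variant with
models of formally finite type \cite{kappen}.

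Boundedness already fails for the multiplicative group. For a
semi-abelian variety this causes no trouble, since one can complete the
algebraic N\'eron model \cite[6.2]{BS}. That option is lost for
non-algebraic groups, such as analytic extensions of one semi-abelian
variety by another. The unbounded case was also studied in Wegel's
thesis \cite{wegel}, which we have not been able to consult. We know of
no existence criterion in the literature that covers all smooth rigid
groups.

\subsection{Aim}
Our purpose is to give such a criterion, and to decide whether the
additive group remains the only obstruction. Let $G$ be a smooth rigid
$K$-group. We do not assume that $G$ is commutative or connected, and
the residue field of $K$ is arbitrary. A \emph{disc} in $G$ is a
morphism from the closed unit disc to $G$ that sends $0$ to the
identity and is defined over a finite unramified extension of $K$. We
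will prove the following results.
\begin{enumerate}
\item The group $G$ has a formal N\'eron model if and only if the
derivatives at $0$ of all discs in $G$ form a bounded set
(Theorem \ref{thm-main}).
\item If $K$ has characteristic zero, then $G$ has a formal N\'eron
model if and only if every homomorphism $\Ga\to G$ over every finite
unramified extension of $K$ is trivial. For commutative $G$, it is
enough to look at homomorphisms over $K$ (Theorem \ref{thm-zero}).
\item If $K$ has characteristic $p>0$, then there is a connected smooth
commutative rigid $K$-group of dimension two that has no formal N\'eron
model, although every morphism from the affine line to it is constant,
over every complete extension of $K$ (Theorem \ref{thm-example}).
\end{enumerate}
Statement (2) includes the $p$-adic fields. From (1) we also deduce, in
all characteristics, that the class of groups with a formal N\'eron
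model is closed under extensions.

\subsection{Methods and their origins}
The condition in (1) is an infinitesimal form of Kobayashi
hyperbolicity; a non-archimedean Kobayashi semi-distance was introduced
by Cherry \cite{cherry}. From this point of view, (2) is an analog for
groups of Brody's theorem \cite{brody}.

The proof of (1) reduces the problem to the theorem of Bosch and
Schl\"oter. It uses two classical devices, which also appear in
\cite{BS}. The first is N\'eron's idea of minimizing the order of an
invariant volume form \cite[\S4.3]{BLR}. The second is Weil's use of
the difference map to extend rational maps into groups
\cite[\S4.4]{BLR}. We show that the stabilizer of a formal open of
minimal order is a quasi-compact open subgroup, and that every
connected smooth family of points lies in one of its cosets. To prove
(2), we turn a disc with large derivative into a one-parameter subgroup
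with large radius of convergence. The example in (3) is modeled on
Forn{\ae}ss's ``short $\mathbb{C}^2$'' \cite{fornaess}, with the
Frobenius in the role of the power map.

\subsection{Overview of the sections}
Section \ref{sec-prelim} collects the results that we use from the
literature and proves an extension property. Section \ref{sec-main}
contains the general criterion and its applications. Characteristic
zero is treated in Section \ref{sec-zero}, and the counterexample in
Section \ref{sec-p}. We list two open problems in Section
\ref{sec-open}.

\subsection{Notation}
\para We write $k$ for the residue field of $R$ and choose a
uniformizer $\pi$. We fix an algebraic closure $\Kb$, with absolute
value $|\cdot|$. The maximal unramified extension of $K$ in $\Kb$ is
$K^{\sh}$, with valuation ring $R^{\sh}$ and residue field $k^s$. By an
\emph{unramified extension} we always mean a finite extension of $K$ in
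$K^{\sh}$. The valuation ring of a finite extension $L$ is $R_L$.

\para Rigid varieties are assumed to be separated, which is automatic
for groups. Formal schemes are separated, flat and locally
topologically of finite type. The generic fiber of $\mX$ is $\mX_\eta$,
and its base change to $R_L$ is $\mX_L$. We write $\B$ for the closed
unit disc, $\A^1$ for the rigid affine line, and $\Ga$ for $\A^1$ with
its additive group law.

\para Throughout, $G$ is a smooth rigid $K$-group of dimension $n$,
with identity $e$ and Lie algebra $\fg$. We fix a non-zero
left-invariant $n$-form $\omega$ on $G$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Formal N\'eron models}
\para\label{par-def} A \emph{formal N\'eron model} of a smooth rigid
$K$-variety $V$ is a smooth formal $R$-scheme $\mV$, with an open
immersion $\mV_\eta\to V$, such that for every smooth formal $R$-scheme
$\mZ$, every morphism $\mZ_\eta\to V$ comes from a unique morphism
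$\mZ\to\mV$ \cite[1.1]{BS}. If $K'$ is an unramified extension, then
$\mV_{K'}$ is a formal N\'eron model of $V_{K'}$, because $R_{K'}$ is
\'etale over $R$. If $V$ is a group, then $\mV$ is a formal group
scheme and $\mV_\eta$ is an open subgroup of $V$.

\begin{theorem}[Bosch--Schl\"oter]\label{thm-BS}\leavevmode
\begin{enumerate}
\item A smooth rigid $K$-group has a quasi-compact formal N\'eron model
if and only if its $K^{\sh}$-points lie in a quasi-compact open
subvariety.
\item For every quasi-compact smooth rigid $K$-variety $Y$, there are a
quasi-compact smooth formal $R$-scheme $\mY$ and an open immersion
$\mY_\eta\to Y$ whose image contains $Y(K^{\sh})$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[1.2 and 3.3]{BS}.
\end{proof}
A formal scheme $\mY$ as in (2) is called a \emph{weak N\'eron model}
of $Y$.

\para\label{par-tools} We will use three further standard facts.
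\begin{enumerate}
\item If $\mZ$ and $\mY$ are quasi-compact formal schemes, then every
quasi-compact open of $\mZ_\eta$, and every morphism
$\mZ_\eta\to\mY_\eta$, is defined on an admissible blow-up of $\mZ$
\cite[\S4]{BL1}.
\item The image of a quasi-compact rigid variety under a flat morphism
is a quasi-compact open \cite[5.11]{BL2}. In particular, if $U$ and $V$
are quasi-compact opens of $G$, then so are $UV$ and $UV^{-1}$.
\item Two morphisms from a polydisc or an affine space to a rigid
variety are equal if they have the same Taylor expansion at the origin.
We call this the \emph{identity principle}. It holds because the
equalizer is a closed subvariety.
\end{enumerate}

\begin{lemma}\label{lem-descent}
Let $V$ be a smooth rigid $K$-variety and $K'$ an unramified Galois
extension. If $V_{K'}$ has a formal N\'eron model $\mV'$ with
quasi-projective special fiber, then $V$ has a quasi-compact formal
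N\'eron model.
\end{lemma}
\begin{proof}
By the universal property, the action of $\Gal(K'/K)$ on $V_{K'}$
induces a semi-linear action on $\mV'$. By quasi-projectivity, $\mV'$
is covered by stable affine opens. Taking invariants, we descend it to
a smooth formal $R$-scheme $\mV$. The image of $\mV'_\eta$ in $V$ is a
quasi-compact open whose base change is $\mV'_\eta$, so that it is
isomorphic to $\mV_\eta$. Given a morphism $\mZ_\eta\to V$ with $\mZ$
smooth, its extension $\mZ_{K'}\to\mV'$ is equivariant by uniqueness,
and therefore descends.
\end{proof}

\subsection{Test schemes}
\para\label{par-test} A \emph{test scheme} is a smooth affine formal
scheme whose special fiber is geometrically connected, and hence
geometrically integral. Test schemes are stable under products and base
change, and have $R^{\sh}$-points. Every quasi-compact smooth formal
scheme is covered, after an unramified extension, by finitely many test
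schemes that have a section.

If $\mZ=\Spf A$ is a test scheme, then $\pi A$ is prime. Thus every
unit of $A[1/\pi]$ is a power of $\pi$ times a unit of $A$. Moreover,
an element of $A[1/\pi]$ lies in $A$ as soon as it is integral on some
non-empty open of $\mZ$.

\begin{lemma}\label{lem-generic}
Let $\mZ$ be a test scheme.
\begin{enumerate}
\item If $W$ is a quasi-compact open of $\mZ_\eta$, then there is a
non-empty open $\mZ'$ of $\mZ$ such that $\mZ'_\eta$ is contained in
$W$ or disjoint from $W$.
\item For every morphism $f:\mZ_\eta\to G$, there are a non-empty open
$\mZ'$ of $\mZ$, a test scheme $\mY$ and an open immersion
$\mY_\eta\to G$ such that the restriction of $f$ to $\mZ'_\eta$ comes
from a morphism $\mZ'\to\mY$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every open ideal of $\mathcal{O}(\mZ)$ has the form $\pi^mJ$ with
$J\not\subset(\pi)$. So every admissible blow-up of $\mZ$ is an
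isomorphism over a non-empty open, and (1) follows from
\eqref{par-tools}.

For (2), choose a quasi-compact open of $G$ that contains the image of
$f$, and let $\mY_0$ be a weak N\'eron model of it. The inverse image
of $(\mY_0)_\eta$ is quasi-compact and contains all $K^{\sh}$-points.
By (1), it contains the generic fiber of a non-empty open. After
shrinking this open, $f$ extends to a morphism into $\mY_0$. Shrinking
further, we may assume that the image lies in a connected affine open
$\mY$. The special fiber of $\mY$ is geometrically connected, because
it receives a morphism from a geometrically connected scheme.
\end{proof}

\begin{lemma}\label{lem-open}
An \'etale morphism $u:\mX\to\mY$ of smooth formal schemes that is
injective on $R^{\sh}$-points is an open immersion.
\end{lemma}
\begin{proof}
By Hensel's lemma, $u$ is injective on $k^s$-points. The complement of
the diagonal in the special fiber of $\mX\times_{\mY}\mX$ is therefore
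a smooth $k$-scheme without $k^s$-points, and so it is empty. Thus $u$
induces an \'etale monomorphism on special fibers, that is, an open
immersion. Since $u$ is \'etale, it is itself an open immersion.
\end{proof}

\subsection{An extension property}
\para Let $\mZ$ be a smooth formal $R$-scheme and $z\in\mZ(R)$. The
\emph{residue class} of $z$ consists of the points of $\mZ_\eta$ with
the same reduction as $z$. \'Etale coordinates $t=(t_1,\ldots,t_d)$
that vanish at $z$ identify it with the open unit polydisc, and
functions on $\mZ$ have expansions in $R[[t]]$.

\begin{prop}\label{prop-extend}
Let $\mH$ be a quasi-compact smooth formal group scheme whose generic
fiber is an open subgroup of $G$. Let $\mZ$ be a test scheme and
$f:\mZ_\eta\to G$ a morphism. Assume that, on some non-empty open
$\mZ'$ of $\mZ$, it comes from a morphism $\mZ'\to\mH$. Then
$f(\mZ_\eta)\subset\mH_\eta$.
\end{prop}
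\begin{proof}
Let $z$ be a point of $\mZ_\eta$. The assumptions are preserved by
finite extensions of $K$ and by shrinking $\mZ$. We may therefore
assume that $z\in\mZ(R)$, and that $\mZ$ has \'etale coordinates $t$
vanishing at $z$. Let $D$ be the residue class of $z$. Choose
coordinates $y_1,\ldots,y_n$ on $\mH$ at the unit section.

The morphism $g(z_1,z_2)=f(z_1)^{-1}f(z_2)$ sends the diagonal of
$\mZ_\eta\times\mZ_\eta$ to $e$. Along the diagonal, it has a formal
expansion
$$y_i\circ g=\sum_{\alpha\neq0}a_{i,\alpha}(z_1)\,
\bigl(t(z_2)-t(z_1)\bigr)^\alpha,\qquad
a_{i,\alpha}\in\mathcal{O}(\mZ)[1/\pi].$$
The coefficients are integral on $\mZ'$, since there $g$ comes from a
morphism $\mZ'\times\mZ'\to\mH$. By \eqref{par-test}, they lie in
$\mathcal{O}(\mZ)$. The series $\sum_\alpha a_{i,\alpha}(z)t^\alpha$
thus define a morphism from $D$ to the residue class of $e$ in
$\mH_\eta$. By the identity principle, this morphism is $f(z)^{-1}f$.
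Hence the quasi-compact open $W=f^{-1}(f(z)\mH_\eta)$ contains $D$.

Suppose that $W$ is disjoint from the generic fiber of a non-empty open
of $\mZ$. Then there is a function $b\in\mathcal{O}(\mZ)$, non-zero
modulo $\pi$, such that $|b|<1$ on $W$. The maximum principle gives
$\sup_W|b|<1$. But the expansion of $b$ in $R[[t]]$ is non-zero modulo
$\pi$, so that $\sup_D|b|=1$. This is a contradiction.

It follows that $W$ meets $\mZ'_\eta$. Thus $f(z)\mH_\eta$ meets
$\mH_\eta$, and $f(z)\in\mH_\eta$.
\end{proof}

\section{N\'eron models and discs}\label{sec-main}
In this section, $K$ has arbitrary characteristic. We attach two
invariants to $G$ and show that each of them detects the existence of a
formal N\'eron model (Theorem \ref{thm-main}).

\subsection{Basic definitions}
\begin{definition}
A disc in $G$ is a morphism $f:\B_{K'}\to G_{K'}$ with $f(0)=e$, where
$K'$ is an unramified extension. We set
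$$M(G)=\{f'(0)\mid f\mbox{ is a disc in }G\}
\subset\fg\otimes_KK^{\sh}.$$
\end{definition}
Multiplying discs and rescaling the parameter, we see that $M(G)$ is an
$R^{\sh}$-module. It is stable under $\Gal(K^{\sh}/K)$, and it contains
a basis of $\fg$ because $G$ is smooth.

\begin{definition}
Let $L$ be a finite extension of $K$. A cell over $L$ is a test scheme
$\mX$ over $R_L$ with an open immersion $\mX_\eta\to G_L$. Two cells
over $L$ are equivalent if they have non-empty opens that are
isomorphic compatibly with the immersions into $G_L$.
\end{definition}
This is an equivalence relation, since special fibers of cells are
irreducible. We denote it by $\sim$. It is preserved by base change and
by left translation by elements of $G(L)$.

\para Let $\mX$ be a cell over an unramified extension. The form
$\omega$ has no zeros on $\mX_\eta$. By \eqref{par-test}, there is a
unique integer $\ord(\mX)$ such that $\pi^{-\ord(\mX)}\omega$ generates
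the sheaf of relative $n$-forms on $\mX$. We call it the \emph{order}
of $\mX$. It is invariant under unramified base change and under left
translation.

\subsection{The stabilizer of a cell of minimal order}
\para\label{par-min} In this subsection we assume that the orders of
all cells over all unramified extensions have a common lower bound. We
choose a cell $\mX$ of minimal order, over an unramified Galois
extension $K_0$. Let $S$ be the set of elements $g\in G(\Kb)$ such that
$g\mX_L\sim\mX_L$ for a sufficiently large finite extension $L$ of
$K_0$. It is a subgroup of $G(\Kb)$.

\begin{lemma}\label{lem-family}
Let $K'$ be an unramified extension containing $K_0$, let $\mZ$ be a
test scheme over $R_{K'}$, and let $f:\mZ_\eta\to G_{K'}$ be a
morphism. Then there is a non-empty open $\mZ'$ of $\mZ$ such that
$f(z)^{-1}f(z')\in S$ for all $z,z'\in\mZ'_\eta(\Kb)$.
\end{lemma}
\begin{proof}
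We may assume that $K=K_0=K'$. Apply Lemma \ref{lem-generic}(2) to the
morphism $(z,x)\mapsto f(z)x$ on $(\mZ\times\mX)_\eta$. We obtain a
cell $\mY$, a non-empty open $\mW$ of $\mZ\times\mX$, and a
$\mZ$-morphism
$$u:\mW\to\mZ\times\mY.$$
On generic fibers, $u$ is a restriction of the automorphism
$(z,x)\mapsto(z,f(z)x)$ of $\mZ_\eta\times G$. This automorphism
preserves $\omega$, viewed as a relative form over $\mZ_\eta$. The
Jacobian of $u$ over $\mZ$ is therefore $\pi^{\ord(\mX)-\ord(\mY)}$
times a unit. It is a regular function on $\mW$, so that
$\ord(\mY)\leq\ord(\mX)$, and equality holds by minimality. Hence $u$
is \'etale, and it is an open immersion by Lemma \ref{lem-open}.

Let $\mZ'$ be the image of $\mW$ in $\mZ$; it is open. For
$z\in\mZ'(R_L)$, the fiber of $\mW$ over $z$ is a non-empty open of
$\mX_L$, and $u$ identifies its translate by $f(z)$ with an open of
$\mY_L$. Thus $f(z)\mX_L\sim\mY_L$. As $\mY$ does not depend on $z$,
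the lemma follows.
\end{proof}

\begin{lemma}\label{lem-stab}
There is a quasi-compact open subgroup $H_0$ of $G_{K_0}$ such that
$H_0(\Kb)=S$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem-family} to $\mZ=\mX$ and $f(z)=z^{-1}$. This
gives a non-empty affine open $\mU$ of $\mX$, with generic fiber $U$,
such that $U(\Kb)U(\Kb)^{-1}\subset S$. Conversely, if $g\in S$, then
$g\mU_L\sim\mU_L$ for some $L$. So $gU(\Kb)$ meets $U(\Kb)$, and
$g\in U(\Kb)U(\Kb)^{-1}$. By \eqref{par-tools}, the set $H_0=UU^{-1}$
is a quasi-compact open. It is a subgroup because its $\Kb$-points form
the group $S$.
\end{proof}

\begin{prop}\label{prop-coset}
Under the assumption in \eqref{par-min}, the group $G$ has a
quasi-compact open subgroup $H$ with the following property. For every
unramified extension $K'$, every test scheme $\mZ$ over $R_{K'}$, every
$z_0\in\mZ(R_{K'})$ and every morphism $f:\mZ_\eta\to G_{K'}$, the
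image of $f$ is contained in $f(z_0)H_{K'}$.
\end{prop}
\begin{proof}
The property concerns $\Kb$-points, so that we are free to enlarge
$K'$. We first prove it for $H_0$. By Theorem \ref{thm-BS}(1), the
group $H_0$ has a quasi-compact formal N\'eron model $\mH_0$. Choose
$\mZ'$ as in Lemma \ref{lem-family}, and enlarge $K'$ so that $\mZ'$
has a section $z_1$. Then $f_1=f(z_1)^{-1}f$ maps $\mZ'_\eta$ into
$(H_0)_{K'}$, and so it extends to a morphism $\mZ'\to(\mH_0)_{K'}$. By
Proposition \ref{prop-extend}, it maps all of $\mZ_\eta$ into
$(H_0)_{K'}$. The same then holds for $f(z_0)^{-1}f=f_1(z_0)^{-1}f_1$.

The Galois conjugates of $H_0$ have the same property, and hence so
does their intersection. This intersection is a Galois-stable
quasi-compact open subgroup of $G_{K_0}$. We let $H$ be its image in
$G$.
\end{proof}

\subsection{The existence theorem}
\begin{theorem}\label{thm-main}
For every smooth rigid $K$-group $G$, the following are equivalent.
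\begin{enumerate}
\item The group $G$ has a formal N\'eron model.
\item The module $M(G)$ is bounded.
\item The orders of the cells of $G$ over unramified extensions have a
common lower bound.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\mG$ is a formal N\'eron model, then every disc extends to a
morphism from the formal affine line to $\mG$. Hence $M(G)$ lies in the
lattice $\mathrm{Lie}(\mG)\otimes_RR^{\sh}$. Thus (1) implies (2).

Assume (2), and let $\mX$ be a cell over an unramified extension. After
an unramified base change and a translation, $\mX$ has a section that
maps to $e$. Let $T$ be the tangent lattice along this section. The
residue class of $e$ is an open unit polydisc, and its linear discs
show that $\pi T\subset M(G)$. Since $\ord(\mX)$ is the valuation of
$\omega$ evaluated on a basis of $T$, we obtain (3).

Now assume (3). Let $H$ be as in Proposition \ref{prop-coset}, and let
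$\mH$ be its quasi-compact formal N\'eron model. We construct a
N\'eron model of $G$ in three steps.

\smallskip
\emph{Step 1.} Let $O$ be a Galois orbit in $G(K^{\sh})/H(K^{\sh})$. It
is finite, and its elements have representatives $a_1,\ldots,a_r$ over
an unramified Galois extension $K'$. The cosets $a_iH_{K'}$ are
disjoint. Their union is Galois-stable, and is thus the base change of
a quasi-compact open $V_O$ of $G$. The disjoint union of the
$a_i\mH_{K'}$ is a formal N\'eron model of $(V_O)_{K'}$. Its special
fiber is quasi-projective, since algebraic groups over a field are
quasi-projective. By Lemma \ref{lem-descent}, the variety $V_O$ has a
quasi-compact formal N\'eron model $\mG_O$. We set
$\mG=\coprod_O\mG_O$.

\smallskip
\emph{Step 2.} We claim that $\mG_\eta\to G$ is an open immersion. The
opens $V_O$ are pairwise disjoint, so it suffices to show that each
affinoid open $V$ of $G$ meets only finitely many of them. If $V$ meets
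the coset of a point $a\in G(K^{\sh})$, then $a$ lies in the
quasi-compact open $VH$. Take a weak N\'eron model of $VH$ and cover
it, after an unramified extension, by finitely many test schemes with a
section. By Proposition \ref{prop-coset}, each of them lies in a single
coset. Therefore $(VH)(K^{\sh})$ meets only finitely many cosets of
$H(K^{\sh})$, which proves the claim.

\smallskip
\emph{Step 3.} Let $\mZ$ be a smooth formal $R$-scheme and
$f:\mZ_\eta\to G$ a morphism. An extension to $\mG$ is unique if it
exists, by flatness and separatedness. We may therefore assume that
$\mZ$ is affine. By \eqref{par-test} and Proposition \ref{prop-coset},
the image of $f$ lies in a finite union of the opens $V_O$. Each
connected component of $\mZ$ has connected generic fiber, which maps
into a single $V_O$. On that component, $f$ extends to a morphism into
$\mG_O$. Thus $\mG$ is a formal N\'eron model of $G$.
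\end{proof}

\subsection{Applications to extensions and base change}
\begin{cor}\label{cor-ext}
Let $q:G\to Q$ be a homomorphism of smooth rigid $K$-groups, and assume
that $Q$ has a formal N\'eron model.
\begin{enumerate}
\item If $q$ is injective on Lie algebras, then $G$ has a formal
N\'eron model.
\item If $q$ is smooth, then $G$ has a formal N\'eron model if and only
if the kernel $N$ of $q$ has one.
\end{enumerate}
\end{cor}
\begin{proof}
The differential of $q$ maps $M(G)$ into $M(Q)$, so that (1) follows
from Theorem \ref{thm-main}. Applied to $N\to G$, it gives one
implication in (2).

Conversely, assume that $M(N)$ is bounded. Choose coordinates $y$ at
the unit section of the N\'eron model of $Q$. By the implicit function
theorem, there is an integer $m\geq1$ such that $q$ has a section $s$
on the polydisc $|y|\leq|\pi|^m$, with $s(e)=e$. Let $f$ be a disc in
$G$ and put $f_m(t)=f(\pi^mt)$. Since $q\circ f$ extends to the N\'eron
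model of $Q$, the disc $q\circ f_m$ lands in the domain of $s$. Then
$(s\circ q\circ f_m)^{-1}f_m$ is a disc in $N$, so that
$$\pi^mf'(0)\in ds(M(Q))+M(N).$$
As $m$ does not depend on $f$, the module $M(G)$ is bounded.
\end{proof}
In particular, every rigid analytic extension of one semi-abelian
variety by another has a formal N\'eron model.

\begin{cor}
Assume that $G$ is commutative, and let $L$ be a finite separable
extension of $K$. Then $G$ has a formal N\'eron model if and only if
$G_L$ has one.
\end{cor}
\begin{proof}
We have $M(G)\subset M(G_L)$, which gives one implication. For the
other, let $f$ be a disc in $G_L$. It is defined over $L'=LK'$ for some
unramified extension $K'$ of $K$. For $\lambda\in R_{L'}$, the sum of
the conjugates of $f(\lambda t)$ over $K'$ is a disc in $G$. Hence
$$\mathrm{Tr}_{L'/K'}(\lambda f'(0))\in M(G)$$
for all such $\lambda$. The different of $L'/K'$ has the same absolute
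value as the different of $L/K$. So a bound for $M(G)$ gives a bound
for $f'(0)$ that does not depend on $f$.
\end{proof}

\section{Groups in characteristic zero}\label{sec-zero}
In this section, we assume that $K$ has characteristic zero. We will
show that if $M(G)$ is unbounded, then some one-parameter subgroup of
$G$ converges on the whole affine line.

\subsection{One-parameter subgroups}
\para\label{par-integrable} Let $\theta$ be the left-invariant
Maurer--Cartan form on $G$. For $v\in\fg\otimes K^{\sh}$, there is a
unique formal curve $\gamma_v$ through $e$ such that
$\gamma_v^*\theta=v\,dt$. It is a homomorphism of formal groups, and
$$\gamma_{\lambda v}(t)=\gamma_v(\lambda t),\qquad
\gamma_{\Ad(g)v}=g\gamma_vg^{-1}.$$
We call $v$ \emph{integrable} if $\gamma_v$ is the Taylor expansion of
a disc. The set of integrable vectors is stable under $\Ad(g)$ for
every $g\in G(K^{\sh})$.

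If an integrable vector $v$ is defined over an unramified extension
$K'$, then so is the corresponding disc, by the identity principle and
Galois descent. If $\lambda v$ is integrable for every $\lambda\in K$,
then these discs glue to a morphism $\Ga\to G$ over $K'$ with
derivative $v$. It is a homomorphism, again by the identity principle.

\para We put $\rho=|p|^{1/(p-1)}$ if $k$ has characteristic $p>0$, and
$\rho=1$ otherwise. Then $|m!|\geq\rho^m$ for all $m\geq0$. We fix an
integer $c\geq1$ such that $|\pi|^c<\rho$. It depends only on $K$.

\begin{lemma}\label{lem-ode}
Let $\Phi:\B^n\to G$ be a morphism over an unramified extension, with
$\Phi(0)=e$, and write $\Phi^*\theta=\sum_jA_j(x)\,dx_j$. Assume that
$A_1(0),\ldots,A_n(0)$ is a basis of an $R^{\sh}$-lattice $\Lambda$ in
$\fg\otimes K^{\sh}$, and that $A_j(x)\in\Lambda$ for all $j$ and all
$x\in(R^{\sh})^n$. Then every vector in $\pi^c\Lambda$ is integrable.
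\end{lemma}
\begin{proof}
Let $v\in\pi^c\Lambda$. We may assume that $\Phi$ and $v$ are defined
over $K$. Let $A$ be the matrix whose columns are the $A_j$, written in
the basis $A_1(0),\ldots,A_n(0)$. Its entries are bounded by $1$ on
$(R^{\sh})^n$. Since $k^s$ is infinite, they have Gauss norm at most
$1$. As $A(0)$ is the identity, $A$ is invertible over $R[[x]]$.

The vector field $\xi=A^{-1}v$ has coefficients in $\pi^cR[[x]]$. Its
formal integral curve through the origin is
$$x(t)=\sum_{m\geq1}(\xi^mx)(0)\,\frac{t^m}{m!}.$$
The $m$-th coefficient has norm at most $(|\pi|^c/\rho)^m$. So $x(t)$
defines a morphism $\B\to\B^n$, and $\Phi(x(t))$ is a disc with Taylor
expansion $\gamma_v$.
\end{proof}

\begin{cor}\label{cor-small}
Every sufficiently small vector in $\fg\otimes K^{\sh}$ is integrable.
\end{cor}
\begin{proof}
Choose a chart $\Phi:\B^n\to G$ centered at $e$. For large $m$, the
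morphism $\Phi(\pi^mx)$ satisfies the assumptions of Lemma
\ref{lem-ode}.
\end{proof}

\subsection{Two lemmas from linear algebra}
Both statements below are classical. We include the short proofs.

\begin{lemma}\label{lem-bounded}
Let $\Delta$ be a subgroup of $\mathrm{GL}_n(\Kb)$ generated by a
bounded set $\Sigma$. If all eigenvalues of all elements of $\Delta$
have absolute value $1$, then $\Delta$ is bounded.
\end{lemma}
\begin{proof}
The determinants have absolute value $1$, so that $\Sigma^{-1}$ is
bounded as well. Put $\Delta$ in block upper triangular form, with
irreducible diagonal blocks. On each block, all traces have absolute
value at most $1$. By Burnside's theorem, the matrix algebra of the
block has a basis consisting of images of elements $\delta_i$ of
$\Delta$. The linear forms $\mathrm{tr}(\delta_i\,\cdot)$ are
coordinates on this algebra, so that the image of $\Delta$ in it is
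bounded. Each block therefore has a $\Delta$-invariant ultrametric
norm.

On $\Kb^n$, take the maximum of suitable positive multiples of these
norms. We can choose the multiples so that the off-diagonal blocks of
all elements of $\Sigma\cup\Sigma^{-1}$ have operator norm at most $1$.
Then every element of $\Delta$ has operator norm at most $1$.
\end{proof}

\begin{lemma}\label{lem-line}
Let $M$ be an unbounded $R$-submodule of $K^n$ that contains $R^n$.
Then $M$ contains a $K$-line.
\end{lemma}
\begin{proof}
The modules $M_j=\pi^jM\cap R^n$ form a decreasing sequence. None of
them is contained in $\pi R^n$, because $M$ is unbounded. For each
$i\geq1$, their images in $(R/\pi^i)^n$ stabilize to a submodule $N_i$.
We have $N_1\neq0$, and the maps $N_{i+1}\to N_i$ are surjective. Since
$R$ is complete, there is a non-zero $v\in R^n$ that reduces into every
$N_i$. Then $v\in M_j+\pi^jR^n\subset\pi^jM$ for all $j\geq1$, so that
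$Kv\subset M$.
\end{proof}

\subsection{The additive group as the only obstruction}
\begin{prop}\label{prop-straight}
Assume that, for every $g\in G(K^{\sh})$, all eigenvalues of $\Ad(g)$
have absolute value $1$. Then every vector in $\pi^cM(G)$ is
integrable.
\end{prop}
\begin{proof}
Let $f_0$ be a disc. Choose further discs $f_1,\ldots,f_n$ whose
derivatives at $0$ form a basis of $\fg$, and write
$f_i^*\theta=u_i(t)\,dt$ for $0\leq i\leq n$. Let $\Gamma$ be the
subgroup of $G(K^{\sh})$ generated by the sets $f_i(R^{\sh})$. The
functions $u_i$ and $\Ad\circ f_i$ are analytic on $\B$, and hence
bounded. By Lemma \ref{lem-bounded}, the group $\Ad(\Gamma)$ is
bounded.

Consider all discs of the form
$$h(t)=g\,f_i(a)^{-1}f_i(a+t)\,g^{-1},\qquad
g\in\Gamma,\quad a\in R^{\sh},\quad 0\leq i\leq n.$$
They satisfy $h(R^{\sh})\subset\Gamma$ and
$h^*\theta=\Ad(g)u_i(a+t)\,dt$. Let $\Lambda$ be the $R^{\sh}$-module
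generated by their derivatives $\Ad(g)u_i(a)$ at the origin. It is
bounded and spans $\fg\otimes K^{\sh}$, so that it is a lattice. It is
stable under $\Ad(\Gamma)$ and contains $f_0'(0)$.

Every generating set of a lattice contains a basis. We can thus choose
discs $h_1,\ldots,h_n$ of the above form such that
$h_1'(0),\ldots,h_n'(0)$ is a basis of $\Lambda$. Write
$h_j^*\theta=w_j(t)\,dt$; then $w_j(R^{\sh})\subset\Lambda$. For the
morphism $\Phi(x)=h_1(x_1)\cdots h_n(x_n)$, we have
$$\Phi^*\theta=\sum_{j=1}^n
\Ad\bigl(h_{j+1}(x_{j+1})\cdots h_n(x_n)\bigr)^{-1}w_j(x_j)\,dx_j.$$
The coefficients take values in $\Lambda$ on $(R^{\sh})^n$, and their
values at the origin are the $h_j'(0)$. By Lemma \ref{lem-ode}, the
vector $\pi^cf_0'(0)$ is integrable.
\end{proof}

\begin{theorem}\label{thm-zero}
Assume that $K$ has characteristic zero. For every smooth rigid
$K$-group $G$, the following are equivalent.
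\begin{enumerate}
\item The group $G$ has a formal N\'eron model.
\item Over every unramified extension, every morphism $\A^1\to G$ is
constant.
\item Over every unramified extension, every homomorphism $\Ga\to G$ is
trivial.
\end{enumerate}
If $G$ is commutative, it suffices to check (2) or (3) over $K$.
\end{theorem}
\begin{proof}
Assume (1), and let $f:\A^1\to G$ be a morphism over an unramified
extension. We may assume that $f(0)=e$. Choose coordinates $y$ at the
unit section of the N\'eron model. For every $m\geq0$, the disc
$f(\pi^{-m}t)$ extends to the N\'eron model, so that the Taylor series
$y(f(\pi^{-m}t))$ has integral coefficients. This forces $y(f(t))=0$,
and $f$ is constant by the identity principle. Thus (1) implies (2),
which clearly implies (3).

Now suppose that $G$ has no formal N\'eron model. We will construct a
non-trivial homomorphism from $\Ga$.

\smallskip
\emph{Case 1: for some $g\in G(K^{\sh})$, the map $\Ad(g)$ has an
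eigenvalue of absolute value different from $1$.} Let $K'$ be an
unramified extension over which $g$ is defined. Replacing $g$ by its
inverse if necessary, we may assume that the absolute value is less
than $1$. The sum of the generalized eigenspaces for the eigenvalues of
absolute value less than $1$ is defined over $K'$. So there is a
non-zero $v\in\fg\otimes K'$ such that $\Ad(g)^mv$ tends to $0$. For
every $\lambda\in K$, the vector $\Ad(g)^m(\lambda v)$ is integrable
for large $m$, by Corollary \ref{cor-small}. Hence $\lambda v$ is
integrable, and \eqref{par-integrable} gives a non-trivial homomorphism
over $K'$.

\smallskip
\emph{Case 2: there is no such $g$.} By Theorem \ref{thm-main}, the
module $M(G)$ is unbounded. By Galois descent along $R^{\sh}/R$, it is
generated by $M(G)\cap\fg$, which is therefore unbounded as well. Lemma
\ref{lem-line} provides a non-zero $v\in\fg$ with $Kv\subset M(G)$.
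Then $Kv\subset\pi^cM(G)$, so that every element of $Kv$ is integrable
by Proposition \ref{prop-straight}. We obtain a non-trivial
homomorphism over $K$.

\smallskip
A commutative group always falls under Case 2, which proves the last
assertion.
\end{proof}

\section{A counterexample in positive characteristic}\label{sec-p}
In this section, we assume that $K$ has characteristic $p>0$. We show
that neither (2) nor (3) in Theorem \ref{thm-zero} implies the
existence of a formal N\'eron model over such a field.

\subsection{Construction of the group}
\para For $m\geq1$, we put $a_m=(p+2)^m$ and $s_m=a_1+\cdots+a_m$, and
we put $s_0=0$. Since $s_{m-1}<a_m/(p+1)$, we have
\begin{equation}\label{eq-growth}
a_{m+1}\geq p\,a_m\qquad\mbox{and}\qquad
\lim_{m\to\infty}(a_m-p\,s_{m-1})=\infty.
\end{equation}

\para For $m\geq0$, let $\mG_m=\Spf R\langle z_m,z_{m+1}\rangle$ be the
formal additive group of dimension two, and let $G_m$ be its generic
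fiber. For $m\geq1$, the equation
\begin{equation}\label{eq-rec}
z_{m+1}=z_m^p+\pi^{a_m}z_{m-1}
\end{equation}
defines a homomorphism $\mG_{m-1}\to\mG_m$. It identifies $G_{m-1}$
with the affinoid open subgroup of $G_m$ where
$|z_{m+1}-z_m^p|\leq|\pi|^{a_m}$.

We let $G$ be the increasing union of the $G_m$, with the $G_m$ as an
admissible cover. It is a connected smooth commutative rigid $K$-group
of dimension two. Equation \eqref{eq-rec} can be solved for $z_{m-1}$,
so that every $z_m$ is an analytic function on all of $G$. On $G_m$, we
have $|z_j|\leq1$ for all $j\geq m$.

\subsection{Morphisms from the affine line}
\begin{theorem}\label{thm-example}
The group $G$ has no formal N\'eron model. For every complete valued
extension $L$ of $K$, every morphism $\A^1_L\to G_L$ is constant.
\end{theorem}
\begin{proof}
We take $\omega=dz_0\wedge dz_1$. Equation \eqref{eq-rec} gives
$dz_{m+1}=\pi^{a_m}dz_{m-1}$, and hence
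$$\omega=\pm\pi^{-s_m}\,dz_m\wedge dz_{m+1}.$$
So $\mG_m$ is a cell of order $-s_m$. By Theorem \ref{thm-main}, the
group $G$ has no formal N\'eron model.

Suppose that $f:\A^1_L\to G_L$ is a non-constant morphism. After a
translation, $f(0)=e$. The entire functions $f_m=z_m\circ f$ vanish at
the origin and satisfy
\begin{equation}\label{eq-rec2}
f_{m+1}=f_m^p+\pi^{a_m}f_{m-1}.
\end{equation}
The functions $f_0$ and $f_1$ are not both zero. For real $r\geq1$, we
write $\|\cdot\|_r$ for the Gauss norm of radius $r$.

\smallskip
\emph{Step 1: a lower bound.} Let $d\geq1$ be the smaller of the orders
of vanishing of $f_0$ and $f_1$ at the origin, and let $b_m$ be the
coefficient of $t^d$ in $f_m$. By \eqref{eq-rec2}, every $f_m$ vanishes
to order at least $d$. Thus $f_m^p$ vanishes to order greater than $d$,
and $b_{m+1}=\pi^{a_m}b_{m-1}$. Choose $\varepsilon\in\{0,1\}$ such
that $b_\varepsilon\neq0$. For all $r\geq1$ and all $m\geq1$ congruent
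to $\varepsilon$ modulo $2$, we find
\begin{equation}\label{eq-lower}
\|f_m\|_r\geq|b_m|\geq|b_\varepsilon|\,|\pi|^{s_{m-1}}.
\end{equation}

\smallskip
\emph{Step 2: stabilization.} Fix $r\geq1$. Every affinoid disc in
$\A^1_L$ is mapped into some $(G_m)_L$. So there is an integer $m_0$
such that $\|f_m\|_r\leq1$ for all $m\geq m_0$. By \eqref{eq-growth}
and \eqref{eq-lower}, there is an integer $m>m_0$ such that
\begin{equation}\label{eq-dom}
\|f_m\|_r^p>|\pi|^{a_m}.
\end{equation}
For such an $m$, the first term on the right of \eqref{eq-rec2} has
strictly larger norm than the second. Hence
$\|f_{m+1}\|_r=\|f_m\|_r^p$, and
$$\|f_{m+1}\|_r^p>|\pi|^{pa_m}\geq|\pi|^{a_{m+1}}.$$
Thus \eqref{eq-dom} holds for $m+1$ as well. By induction, the sequence
$p^{-m}\log\|f_m\|_r$ is eventually constant. Its eventual value
$\nu(r)$ is a real number, and $\nu(r)\leq0$.

\smallskip
\emph{Step 3: conclusion.} The logarithm of a Gauss norm is a convex
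function of $\log r$, and so the same is true of $\nu$. A convex
function on $[0,\infty)$ that is bounded above is non-increasing. On
the other hand, let $r'>r\geq1$, and take $m$ so large that the
sequences for $r$ and $r'$ have both stabilized. Since $f_m(0)=0$, we
have $\|f_m\|_{r'}\geq(r'/r)\|f_m\|_r$. It follows that
$\nu(r')>\nu(r)$, a contradiction.
\end{proof}

\section{Some open problems}\label{sec-open}
We end with two questions, for fields $K$ of positive characteristic.
The example in Section \ref{sec-p} separates condition (1) of Theorem
\ref{thm-zero} from conditions (2) and (3), but it does not separate
these two from each other.

\begin{question}
Suppose that there is a non-constant morphism $\A^1\to G$. Is there a
non-trivial homomorphism $\Ga\to G$ over some unramified extension?
\end{question}

In the example, the cells of very negative order can be chosen to be
nested subgroups. Theorem \ref{thm-main} does not provide this extra
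structure.

\begin{question}
Let $G$ be a smooth commutative rigid $K$-group without formal N\'eron
model. Is there a sequence of cells, with orders tending to $-\infty$,
whose generic fibers form an increasing chain of subgroups of $G$?
\end{question}

\end{document}
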